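\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\SL{\mathrm{SL}_2(\mathbb C)}
\def\a{\alpha}
\def\s{\sigma}
\def\G{\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Torsion detects the Thurston norm]{Torsion detects the Thurston norm for anisotropic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

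\begin{abstract}
Dunfield, Friedl and Jackson conjectured that the geometric representation of a
hyperbolic knot detects its genus and whether it fibers. Agol and Dunfield
conjectured that $\SL$-representations certify the tautness of sutured manifolds.
We prove analogues of both statements in which one representation is replaced by a
tensor product of independent deformations of it. Such tensor products detect
tautness and products for every sutured handlebody of genus at least two. They
detect the Thurston norm and the fibered classes of every cusped hyperbolic
3-manifold whose canonical quaternion algebra over $\BC$ is ramified, and of all
its finite covers. This includes all finite covers of the Whitehead link
complement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

A torsion polynomial of a 3-manifold bounds the Thurston norm from below and
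obstructs fibering. Friedl and Vidussi showed that for a hyperbolic manifold both
tests become exact once all representations with finite image are
allowed~\cite{FV11,FV15}. One would like the representations supplied by
hyperbolic geometry to be enough. We show that, for two large classes of
manifolds, they are enough if one may deform them and take tensor products.

Our 3-manifolds are compact and oriented. We call one \emph{cusped} if it is
connected, has non-empty boundary, and its interior has a complete hyperbolic
metric of finite volume. Let $M$ be cusped, let $\a\in H^1(M,\BZ)$ be non-zero,
and let $\s\colon\pi_1(M)\to\mathrm{SL}_n(\BK)$ be a representation over a field.
The torsion polynomial $\tau_\s(t)$ is the Reidemeister torsion of $M$ with
coefficients in $\s\otimes t^\a$, defined up to a factor $\pm t^j$. When it is
non-zero, the Thurston norm $x$ satisfies
\begin{equation}
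\label{eq.bound}
x(\a)\ \geq\ \frac1n\deg\tau_\s(t)\,.
\end{equation}
If $\a$ is fibered, then equality holds and $\tau_\s(t)$ is
monic~\cite{FK06}.

Dunfield, Friedl and Jackson conjectured that, when $M$ is the exterior of a knot
in $S^3$ and $\s$ is an $\SL$-lift of the geometric representation, the
bound~\eqref{eq.bound} is sharp and $\tau_\s(t)$ is monic only if the knot is
fibered~\cite{DFJ}. Dunfield, Garoufalidis and Yoon tested both statements on
several thousand one-cusped manifolds while comparing torsion polynomials with
1-loop polynomials, and found that sharpness can depend on the lift~\cite{DGY}.
(The 1-loop conjecture for the adjoint torsion has since been proved by Ming and
Wu~\cite{MW}.) Agol and Dunfield proved sharpness for libroid knots~\cite{AD}.
They cut $M$ along a norm-minimizing surface and showed that the resulting
sutured manifold has the twisted homology of a product. They also proposed the
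following.

\begin{conjecture}[\cite{AD}]
\label{conj.AD}
Every taut sutured manifold is a homology product for some $\SL$-representation
of its fundamental group.
\end{conjecture}

This was proved for books of $I$-bundles and certain handlebodies of genus two
in~\cite{AD}. Nichols treated all handlebodies of genus two, and showed that
one-dimensional representations do not suffice in any higher
genus~\cite{Nichols}. Our first theorem treats all handlebodies of genus at least
two, at the cost of a tensor product. It also detects products.

\begin{theorem}
\label{thm.1}
Let $M$ be a balanced sutured handlebody of genus at least two. For all
sufficiently large $k$ the following hold.
\begin{itemize}
\item[(a)] $M$ is taut if and only if there are Schottky representations
$\rho_1,\dots,\rho_k\colon\pi_1(M)\to\SL$ such that $M$ is a homology product for
$\rho_1\otimes\dots\otimes\rho_k$.
\item[(b)] $M$ is a product if and only if it is a homology product for
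$\rho_1\otimes\dots\otimes\rho_k$ for all representations
$\rho_1,\dots,\rho_k\colon\pi_1(M)\to\SL$.
\end{itemize}
\end{theorem}

Our second theorem concerns a cusped manifold $M$ itself. Let $X$ be a canonical
component of its $\SL$-character variety, that is, a component containing a lift
of the geometric representation. We write
\[
\tau^{(k)}(t)=\tau_{\rho_1\otimes\dots\otimes\rho_k}(t)\,,
\]
where $(\rho_1,\dots,\rho_k)$ is the generic point of $X^k$. For $k=1$ this is the
torsion polynomial of the canonical component studied in~\cite{DFJ}.

The generic representation on $X$ spans a quaternion algebra over the function
field $\BC(X)$, the canonical quaternion algebra of~\cite{CRS}. We need its
exterior tensor powers, or those of the algebra of a subvariety through the
geometric representation, to be division algebras. Definition~\ref{def.aniso}
gives the precise condition, and we call $M$ \emph{anisotropic} if it holds. It
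holds whenever the canonical quaternion algebra is ramified at a discrete
valuation of $\BC(X)$, and it passes to finite covers.

\begin{theorem}
\label{thm.2}
Let $M$ be an anisotropic cusped 3-manifold. For all sufficiently large $k$ and
all non-zero $\a\in H^1(M,\BZ)$, we have
\[
x(\a)=\frac1{2^k}\deg\tau^{(k)}(t)\,,
\]
and $\a$ is fibered if and only if $\tau^{(k)}(t)$ is monic. In particular, this
holds for every finite cover of the Whitehead link complement.
\end{theorem}

\noindent
We make three comments on these theorems.
\smallskip

\noindent
1. If a knot exterior contains no closed essential surface, then the complement
of any incompressible Seifert surface is a handlebody. So Theorem~\ref{thm.1}
certifies the genus of every small knot by hyperbolic structures on the
complement of a Seifert surface.
\smallskip

\noindent
2. The Whitehead link is universal~\cite{HLM}. Hence every closed oriented
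3-manifold is a Dehn filling of a manifold to which Theorem~\ref{thm.2} applies.
\smallskip

\noindent
3. The number $k$ depends on $M$. We do not settle Conjecture~\ref{conj.AD} or
the conjecture of~\cite{DFJ}, both of which concern a single representation.

\subsection{Manifolds with one cusp}

By Tsen's theorem, a quaternion algebra over the function field of a complex
curve is split. An anisotropic manifold therefore has at least two cusps, and
Theorem~\ref{thm.2} never applies directly to a knot exterior. We reach
one-cusped manifolds by Dehn filling. Call a boundary torus $T$ of $M$
\emph{non-isolated} if the traces of the curves on $T$ generate a subfield of
$\BC(X)$ of transcendence degree two. This excludes only the strong geometric
isolation of~\cite{NR}.

\begin{theorem}
\label{thm.3}
Let $T$ be a non-isolated boundary torus of an anisotropic cusped 3-manifold $M$,
and let $k$ be sufficiently large. For all but finitely many slopes $s$ on $T$,
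the filled manifold $M(s)$ satisfies $x(\a)=2^{-k}\deg\tau^{(k)}(t)$ for all
non-zero $\a\in H^1(M(s),\BZ)$. Moreover, a class that is non-zero on the core of
the filling is fibered if and only if $\tau^{(k)}(t)$ is monic.
\end{theorem}

\subsection{Additional comments}

All three theorems come from two facts about a square matrix $A$ over a group
ring. Regard $\det(\rho_1\otimes\dots\otimes\rho_k)(A)$ as a function on the
$k$-th power of an anisotropic family, with $k$ large. If $A$ has full von
Neumann rank, this function is not identically zero (Theorem~\ref{thm.det}). If
it has no zeros at all, then $A$ is invertible over the group ring
(Theorem~\ref{thm.unit}).

The first fact starts from the approximation theorem of Guerrero S\'anchez and
Souza~\cite{GS}, which extends work of Fu~\cite{Fu}. That theorem shows that the
kernel is small. Over a division algebra of degree $2^k$ its dimension is a
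multiple of $2^k$, so it is zero. Ranks are rounded by division algebras in the
same way in the study of non-commutative rank~\cite{IQS}. The link with tautness
is Herrmann's theorem~\cite{Herrmann}, which rests on Agol's virtual fibering
theorem.

The second fact is elementary, and uses neither virtual fibering nor subgroup
separability. We bound the inverse matrix independently of $k$, and then read off
from it an inverse over the group ring. The passage from an invertible matrix to
a product is classical; compare Birman's inverse function theorem~\cite{Birman}.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Sutured manifolds}
\label{sub.sutured}

This section collects the facts on sutured manifolds that we use. Our conventions
are those of~\cite{AD}. In particular, taut surfaces are incompressible, and a
sutured handlebody $(M,R_-,R_+)$ of genus at least two is \emph{balanced} if
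$\chi(R_-)=\chi(R_+)$ and no component of $R_\pm$ is a disk. It is a
\emph{homology product} for a representation $\s$ if $H_*(M,R_\pm;\s)=0$.

Such an $M$ is obtained from $R_-\times I$ by attaching $m$ one-handles and $m$
two-handles, for some $m$. The chain complex of $(M,R_-)$ over $\BZ[\pi_1(M)]$ is
then a single $m\times m$ matrix $A$, which we call the \emph{boundary matrix}.
Tensor products of $\SL$-representations are self-dual. For a self-dual $\s$,
Poincar\'e duality shows that
\begin{equation}
\label{eq.hp}
M\text{ is a homology product for }\s\quad\Longleftrightarrow\quad\det\s(A)\neq0\,.
\end{equation}

For a group $\G$, let $\rk_\G$ denote the von Neumann rank of matrices over
$\BC[\G]$. It does not change when $\G$ is enlarged. An $m\times m$ matrix has
\emph{full rank} if its von Neumann rank is $m$. A boundary matrix has full rank
exactly when the $\ell^2$-Betti numbers of the pair vanish.

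\begin{theorem}[{Friedl--Kim~\cite{FK13}; see~\cite[\S3]{AD}}]
\label{thm.FK}
A connected irreducible sutured manifold, other than a solid torus without
sutures, is taut if it is a homology product for some representation.
\end{theorem}

\begin{theorem}[{Herrmann~\cite[Theorems 1.1 and 1.2]{Herrmann}}]
\label{thm.H}
The $\ell^2$-Betti numbers of $(Y,R_-)$ vanish in each of the following cases.
\begin{itemize}
\item[(a)] $Y$ is a connected taut sutured manifold with infinite fundamental
group and incompressible sutures.
\item[(b)] $Y$ is an irreducible 3-manifold with toroidal boundary, cut along an
incompressible norm-minimizing surface with no disk or sphere components.
\end{itemize}
\end{theorem}

\begin{lemma}
\label{lem.product}
Let $Y$ be a connected irreducible 3-manifold, and let $R\subset\partial Y$ be a
non-empty compact incompressible surface with no disk or sphere components. If
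$H_1(Y,R;\BC[\pi_1(Y)])=0$, then $(Y,R)\cong(R\times I,R\times0)$.
\end{lemma}

\begin{proof}
By the exact sequence of the pair, the preimage of $R$ in the universal cover of
$Y$ is connected. Thus $R$ is connected and $\pi_1(R)\to\pi_1(Y)$ is onto, hence
an isomorphism. The conclusion follows from~\cite[Theorem 10.2]{Hempel}.
\end{proof}

\subsection{Polynomials}
\label{sub.poly}

Here we reduce the study of all classes $\a$ to finitely many matrices. We
normalize torsion so that a complex $C_2\to C_1$ has the determinant as its
torsion. The degree of a non-zero element of $\BK(t)$ is the order of its pole at
$\infty$ minus the order of its zero at $0$. Its \emph{extreme coefficients} are
its leading coefficients at these two points, and it is \emph{monic} if both are
$\pm1$.

Let $M$ be cusped, with $\pi=\pi_1(M)$. The unit ball of $x$ is a rational
polytope. The open cones over its faces $F$, of all dimensions, partition the
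non-zero classes. In each cone either all integral classes are fibered or none
is~\cite{Thurston}.

\begin{proposition}
\label{prop.faces}
For each face $F$ there are square matrices $A_{F,-}$ and $A_{F,+}$ over
$\BZ[\pi]$, of full rank, with the following properties.
\begin{itemize}
\item[(a)] Let $\s\colon\pi\to\mathrm{SL}_n(\BK)$ satisfy
$\det\s(A_{F,\pm})\neq0$ for all $F$ and both signs. Then for every integral $\a$
in the open cone over a face $F$, the torsion $\tau_\s(t)$ has degree $n\,x(\a)$.
Up to sign, its extreme coefficients are $\det\s(A_{F,-})$ and
$\det\s(A_{F,+})$.
\item[(b)] If $A_{F,-}$ or $A_{F,+}$ is invertible over $\BC[\pi]$, then the
integral classes in the open cone over $F$ are fibered.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integral class $\a_F$ in the open cone over $F$. Choose an
incompressible norm-minimizing surface $S$ dual to it, such that no non-empty
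union of components of $S$ is null-homologous. Then $x(\a_F)=-\chi(S)$. Let $Y$
be $M$ cut along $S$, and let $R_\pm$ be the two copies of $S$ in $\partial Y$.
Each component of $Y$ meets both $R_-$ and $R_+$, and $\chi(Y)=\chi(S)$. So $Y$
is built on either of $R_\pm$ with equally many one-handles and two-handles, and
no other handles. Let $A_{F,\pm}$ be the boundary matrices over $\BZ[\pi]$. The
components of $Y$ are $\pi_1$-injective, so these matrices have full rank by
Theorem~\ref{thm.H}. If one of them is invertible, then each component of $Y$ is
a product by Lemma~\ref{lem.product}. This proves~(b).

We first prove (a) for $\a=\a_F$. There is an exact sequence
\[
0\to C_*(S;\s)\otimes\BK(t)\xrightarrow{\ i_--t\,i_+\ }
C_*(Y;\s)\otimes\BK(t)\to C_*(M;\s\otimes t^\a)\to0\,.
\]
By hypothesis, $i_-$ and $i_+$ are chain equivalences, with torsions
$\pm\det\s(A_{F,-})$ and $\pm\det\s(A_{F,+})$. Let $h_j$ be the automorphism
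$i_-^{-1}i_+$ of $H_j(S;\s)$. The multiplicativity of torsion gives, up to
$\pm t^i$,
\[
\tau_\s(t)=\det\s(A_{F,-})\prod_j\det(1-t\,h_j)^{(-1)^{j+1}}\,.
\]
Hence the degree is $-n\chi(S)$, and the leading coefficient at $0$ is as stated.
Exchanging the roles of $R_-$ and $R_+$ gives the one at $\infty$.

If $b_1(M)=1$, the remaining classes follow by rescaling. Otherwise let $H$ be
$H_1(M,\BZ)$ modulo torsion, and let $\tau^H\in\BK(H)$ be the multivariable
torsion. Compute it by Fox calculus on a two-dimensional spine with one vertex.
For each generator $g$ with non-trivial class $[g]\in H$, it is a Laurent
polynomial divided by $\det(1-\s(g)[g])$. Two generators with independent classes
give coprime denominators, so $\tau^H\in\BK[H]$. Using a generator with
$\a(g)\neq0$, we see that $\tau_\s(t)$ is the image of $\tau^H$ under
$h\mapsto t^{\a(h)}$.

Let $\mathcal P$ be the Newton polytope of $\tau^H$, and put
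$w(\a)=\max_{\mathcal P}\a+\max_{\mathcal P}(-\a)$. We have
$\deg\tau_\s(t)\leq w(\a)$, with equality for a dense set of directions $\a$.
Thus $w\leq n\,x$ by~\eqref{eq.bound}, and $w(\a_F)=n\,x(\a_F)$ by the case
already proved. Since $w$ is convex and $x$ is linear on the cone over $F$, it
follows that $w=n\,x$ on this cone. Both convex summands of $w$ are then linear
there. Consequently the two faces of $\mathcal P$ on which $\a$ is maximal and
minimal are the same for all $\a$ in the open cone. The sums of the coefficients
of $\tau^H$ over these two faces are the extreme coefficients for $\a_F$. They
are non-zero, so they are the extreme coefficients for every such $\a$, and the
degree is $w(\a)=n\,x(\a)$.
\end{proof}

\subsection{Representations}
\label{sub.reps}

We now introduce the algebras attached to a family of representations;
see~\cite{CRS} and~\cite[Chapter 3]{MR} for background.

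Let $\G$ be a finitely generated torsion-free group. A \emph{family} for $\G$ is
an irreducible closed subvariety $X$ of its $\SL$-character variety that contains
the character of a faithful irreducible representation. Let $R=\BC[X]$, which is
generated by the trace functions. The generic point of $X$ is the character of a
faithful irreducible representation $\rho$ over an algebraic closure of $\BC(X)$.
Put
\[
\Lambda=R[\rho(\G)]\,,\qquad Q=\BC(X)\cdot\Lambda\,.
\]
Then $Q$ is a quaternion algebra over $\BC(X)$. By the Cayley--Hamilton theorem,
$\Lambda$ is a finitely generated $R$-module. Traces and determinants of elements
of $\Lambda$ lie in $R$. We identify $\G$ with $\rho(\G)\subset\Lambda$.

Unmarked tensor products of algebras are over $\BC$. For $g\in\G$, write
$g_k=g\otimes\dots\otimes g\in\Lambda^{\otimes k}$. For an $m\times m$ matrix
$A=\sum_gA_g\,g$ over $\BC[\G]$, with $A_g\in M_m(\BC)$, we define
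\[
A_k=\sum_gA_g\,g_k\in M_m(\Lambda^{\otimes k})\,,\qquad
D_k(A)=\det(\rho_1\otimes\dots\otimes\rho_k)(A)\,.
\]
Here $\rho_1,\dots,\rho_k$ range over the representations with characters in $X$.
By Newton's identities, the coefficients of the characteristic polynomial of
$(\rho_1\otimes\dots\otimes\rho_k)(A)$ are polynomials in the functions
$\prod_i\tr\rho_i(g)$. In particular they, and $D_k(A)$, belong to
$R^{\otimes k}=\BC[X^k]$.

\begin{definition}
\label{def.aniso}
A family $X$ is \emph{anisotropic} if $\Lambda\otimes E$ has no zero divisors
whenever $E$ is a $\BC$-algebra without zero divisors. A cusped 3-manifold is
\emph{anisotropic} if a lift of its geometric representation lies on an
anisotropic family.
\end{definition}

Twisting a family by a character $\G\to\{\pm1\}$ does not change $\Lambda$, so the
choice of lift does not matter. Restricting to a subgroup of finite index
replaces $\Lambda$ by a subalgebra. Hence a finite cover of an anisotropic
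manifold is anisotropic. At a lift of the geometric representation, the character
variety is smooth, of dimension equal to the number of cusps. A family through
such a lift is therefore contained in its canonical component.

The last result we need is Conjecture 2.4 of~\cite{GS}, which is proved in that
paper for $\SL$.

\begin{theorem}[Guerrero S\'anchez--Souza]
\label{thm.GS}
Let $\G$ be a finitely generated torsion-free subgroup of $\SL$. For every matrix
$A$ over $\BC[\G]$,
\[
\lim_{n\to\infty}\frac{\rank\Sym^n(A)}{n+1}=\rk_\G(A)\,.
\]
\end{theorem}

\section{Anisotropic families}
\label{sec.aniso}

In Sections~\ref{sub.det} and~\ref{sub.unit} we fix an anisotropic family $X$ for
$\G$ and an $m\times m$ matrix $A$ over $\BC[\G]$.

By induction, $\Lambda^{\otimes k}$ has no zero divisors. It therefore embeds in
its central localization
\[
Q_k=\BC(X^k)\otimes_{R^{\otimes k}}\Lambda^{\otimes k}\,,
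\]
which has no zero divisors either. Now $Q_k$ is a tensor product of $k$
quaternion algebras over $\BC(X^k)$. So it is a division algebra of degree $2^k$.
Over an algebraic closure it becomes the algebra of $2^k\times2^k$ matrices, and
$A_k$ becomes $(\rho_1\otimes\dots\otimes\rho_k)(A)$ at the generic point of
$X^k$.

\subsection{Determinants}
\label{sub.det}

We begin with the statement that detects the Thurston norm.

\begin{theorem}
\label{thm.det}
If $A$ has full rank, then $D_k(A)\neq0$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Let $r_k\in\BZ$ be the rank of $A_k$ over the division algebra $Q_k$. Row and
column reduction over $Q_k$ shows that the generic rank of
$(\rho_1\otimes\dots\otimes\rho_k)(A)$ is $2^kr_k$.

Let $\rho_0$ be a faithful irreducible representation with character in $X$. The
irreducible representations with characters in $X$ form a principal
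$\mathrm{PSL}_2(\BC)$-bundle over an open subset of $X$, hence an irreducible
variety. Since rank is lower semicontinuous,
\begin{equation}
\label{eq.semi}
2^kr_k\ \geq\ \rank\rho_0^{\otimes k}(A)\,.
\end{equation}

Decompose $\rho_0^{\otimes k}$ into symmetric powers of $\rho_0$. Each
multiplicity is at most the dimension of a weight space, so at most
$\binom{k}{\lfloor k/2\rfloor}=o(2^k)$. For any fixed $n_0$, the summands
$\Sym^n\rho_0$ with $n\leq n_0$ thus have total dimension $o(2^k)$. Applying
Theorem~\ref{thm.GS} to the other summands, we find that
$2^{-k}\rank\rho_0^{\otimes k}(A)$ tends to $m$. By~\eqref{eq.semi}, we have
$r_k>m-1$ for all large $k$. As $r_k$ is an integer, $r_k=m$.
\end{proof}

\subsection{Invertible matrices}
\label{sub.unit}

We turn to the statement that detects fibering.

\begin{theorem}
\label{thm.unit}
There is a number $k_0$, depending only on $X$ and $A$, with the following
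property. If $D_k(A)$ has no zero on $X^k$ for one $k\geq k_0$, then $A$ is
invertible over $\BC[\G]$.
\end{theorem}

The proof needs a degree bound that is uniform over all division rings.

\begin{lemma}
\label{lem.degree}
Let $E$ be a division ring and let $x_1,\dots,x_d$ be central variables. Let
$\Theta$ be an $N\times N$ matrix over $E[x_1,\dots,x_d]$ that is injective on
column vectors, and let $\Theta b=c$ for polynomial vectors $b$ and $c$. If
$\Theta$ and $c$ have degree at most $e$ in each variable, then $b$ has degree at
most $Ne$ in each variable.
\end{lemma}

\begin{proof}
To bound the degree in one variable, replace $E$ by the division ring of
fractions of the polynomial ring in the other variables. Clearing denominators on
the right shows that $\Theta$ stays injective. So we may assume that there is a
single variable $x$.

Let $b\neq0$ have degree $\ell$. Consider the right $E$-vector space spanned by
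all vectors of degree less than $\ell$, together with $b,bx,\dots,bx^{\ell-1}$.
The latter have distinct degrees, all at least $\ell$, so this space has
dimension $N\ell+\ell$. The matrix $\Theta$ maps it injectively into the space of
vectors of degree less than $\ell+e$. Hence $N\ell+\ell\leq N(\ell+e)$.
\end{proof}

Suppose that $k\geq2$ and that $D_k(A)$ has no zero on $X^k$. By the
Nullstellensatz, $D_k(A)$ is a unit of $R^{\otimes k}$. The Cayley--Hamilton
theorem then shows that $A_k$ has an inverse
\[
B_k\in M_m(\Lambda^{\otimes k})\,.
\]

\begin{claim}
\label{claim.bounded}
There is a finite-dimensional complex subspace $U\subset\Lambda$ containing $1$,
depending only on $X$ and $A$, such that the entries of $B_k$ lie in
$U^{\otimes k}$ for every such $k$.
\end{claim}

\begin{proof}
By Noether normalization, $R$ is finite over a polynomial ring
$P=\BC[x_1,\dots,x_d]$. Then $\Lambda$ is a finitely generated torsion-free
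$P$-module. Choose a free $P$-submodule $\Lambda_0\subset\Lambda$ with basis
$\lambda_1,\dots,\lambda_n$, and a non-zero $\delta\in P$, such that
$\delta\Lambda\subset\Lambda_0$. Let $e$ bound the degrees of the coordinates, in
this basis, of $\delta$, of $\delta^2$, and of the elements $\delta g\lambda_i$
with $A_g\neq0$. Let $U$ consist of all $u\in\Lambda$ such that the coordinates of
$\delta u$ have degree at most $mne$ in each variable. This space is
finite-dimensional, contains $1$, and does not depend on $k$.

Put $E=Q_{k-1}$, so that $\Lambda^{\otimes k}\subset\Lambda\otimes E$. The space
$(\Lambda_0\otimes E)^m$ is a free right module of rank $mn$ over
$P\otimes E=E[x_1,\dots,x_d]$. Left multiplication by
\[
(\delta\otimes1)A_k=\sum_gA_g\,(\delta g\otimes g_{k-1})
\]
is an endomorphism $\Theta$ of this module. It is injective because $A_k$ is
invertible and $\delta\otimes1$ is not a zero divisor. Its matrix has degree at
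most $e$. If $b$ is the $i$-th column of $B_k$, then $\Theta$ sends
$(\delta\otimes1)b$ to $\delta^2\otimes1$ times the $i$-th standard vector. By
Lemma~\ref{lem.degree}, the entries of $b$ lie in $U\otimes E$. They also lie in
$\Lambda^{\otimes k}$, hence in $U\otimes\Lambda^{\otimes(k-1)}$.

The symmetric group acts on $\Lambda^{\otimes k}$ by algebra automorphisms. It
fixes $A_k$, so it fixes $B_k$. The entries of $B_k$ thus lie in every permutation
of $U\otimes\Lambda^{\otimes(k-1)}$, and the intersection of these spaces is
$U^{\otimes k}$.
\end{proof}

\begin{claim}
\label{claim.finite}
The set $\Omega=\G\cap U$ is finite.
\end{claim}

\begin{proof}
The determinant is a homogeneous quadratic map from $U$ to a finite-dimensional
subspace of $R$. It vanishes only at $0$, because $Q$ is a division algebra.
After choosing norms, compactness of the unit sphere gives
$\|\det u\|\geq\epsilon\|u\|^2$ for some $\epsilon>0$. So the complex affine
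variety $\{u\in U\mid\det u=1\}$ is bounded, and therefore finite. It contains
$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.unit}]
Let $\Sigma=\{1\}\cup\{g\mid A_g\neq0\}$, and let
$\Omega'=\Sigma^{-1}\Sigma\,\Omega$. This finite set contains $\Sigma\,\Omega$ and
$\Omega$, and depends only on $X$ and $A$. We take $k_0=|\Omega'|+1$.

For each $h\in\Omega'\setminus\{1\}$ we choose a linear functional
$f_h\colon\Lambda\to\BC$ with $f_h(1)=1$, as follows. If $h\notin\Omega$, then
the subspace $h^{-1}U$ does not contain $1$, and we let $f_h$ vanish on it. If
$h\in\Omega$, we only require $f_h(h^{-1})=0$. This is possible because $\G$ is
torsion-free, so that $h$ is not a scalar. As $1\in U$, we have $f_h(h^{-1})=0$
in both cases.

Let $k\geq k_0$ be as in the theorem. Let $f\colon\Lambda^{\otimes k}\to\BC$ be a
tensor product of $k$ functionals, each taking the value $1$ at $1$, among which
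all the $f_h$ occur. We apply $f$ to matrices entrywise. By the choice of the
$f_h$ and Claim~\ref{claim.bounded},
\begin{align}
f(h_k^{-1})&=0&&\text{for }h\in\Omega'\setminus\{1\}\,,\label{eq.f1}\\
f(h_k^{-1}B_k)&=0&&\text{for }h\in\Omega'\setminus\Omega\,.\label{eq.f2}
\end{align}
Now define
\[
B=\sum_{h\in\Omega}f(h_k^{-1}B_k)\,h\ \in\ M_m(\BC[\G])\,.
\]
The product $AB$ is supported on $\Sigma\,\Omega$. Let $\gamma\in\Sigma\,\Omega$.
For $g\in\Sigma$ the element $h=g^{-1}\gamma$ lies in $\Omega'$.
By~\eqref{eq.f2}, its coefficient in $B$ is $f(h_k^{-1}B_k)$ whether or not
$h\in\Omega$. So the coefficient of $\gamma$ in $AB$ is
\[
\sum_{g\in\Sigma}A_g\,f(\gamma_k^{-1}g_kB_k)=f(\gamma_k^{-1}A_kB_k)
=f(\gamma_k^{-1})\,I\,.
\]
This is $I$ for $\gamma=1$, and it is $0$ otherwise by~\eqref{eq.f1}. Hence
$AB=I$. By Kaplansky's theorem that $M_m(\BC[\G])$ is directly finite, also
$BA=I$.
\end{proof}

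\begin{remark}
Neither theorem holds for arbitrary families. If $g\neq1$ has a constant
eigenvalue $\lambda$ on $X$, then $A=(g-1)(g-\lambda)$ has full rank, but
$D_k(A)=0$ for every $k$. If $\lambda=1$, then $A=2-g$ is not invertible, but
$D_k(A)=1$ for every $k$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm.2}}
\label{sub.thm2}

Let $X$ be a canonical component of $M$, and let $X'\subset X$ be an anisotropic
family. Apply Theorems~\ref{thm.det} and~\ref{thm.unit} to $X'$ and to the
finitely many matrices $A_{F,\pm}$ of Proposition~\ref{prop.faces}. For all large
$k$, each $D_k(A_{F,\pm})$ is non-zero on $(X')^k$. When the cone over $F$ is not
fibered, it also has a zero there, by Proposition~\ref{prop.faces}(b). As
functions on $X^k$, we therefore have
\begin{equation}
\label{eq.good}
\begin{aligned}
&D_k(A_{F,\pm})\neq0&&\text{for all }F,\\
&D_k(A_{F,\pm})\notin\BC&&\text{if the cone over $F$ is not fibered.}
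\end{aligned}
\end{equation}
By Proposition~\ref{prop.faces}(a), the degree of $\tau^{(k)}(t)$ is $2^kx(\a)$
for every $\a$. If $\a$ is not fibered, then neither extreme coefficient is
constant. If $\a$ is fibered, then $\tau^{(k)}(t)$ is monic by~\cite{FK06}. The
assertion about the Whitehead link is proved in Section~\ref{sub.white}.
\qed

\section{Examples}
\label{sec.examples}

This section supplies anisotropic families, and completes the proofs of
Theorems~\ref{thm.1} and~\ref{thm.2}.

\subsection{Ramified quaternion algebras}
\label{sub.ram}

Let $L\supset\BC$ be a field with a $\BC$-linear automorphism $a\mapsto\bar a$ of
order two. Let $\mathcal H=L((j))$ be the ring of skew Laurent series in which
$ja=\bar aj$, and put $q=j^2$. Concretely, $\mathcal H$ is the ring of matrices
\[
a+bj=\begin{pmatrix}a&qb\\ \bar b&\bar a\end{pmatrix},\qquad a,b\in L((q))\,.
\]
The next lemma is essentially a case of a theorem of Rowen and
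Saltman~\cite[Theorem 1.2]{RS}. We include its short proof.

\begin{lemma}
\label{lem.ram}
A family $X$ is anisotropic in each of the following cases.
\begin{itemize}
\item[(a)] $\Lambda$ embeds as a $\BC$-algebra in such a ring $\mathcal H$.
\item[(b)] $Q$ is ramified. That is, $Q$ has a Hilbert symbol $(a,b)$, and
$\BC(X)$ has a discrete valuation $v$, trivial on $\BC$, such that $v(b)=1$,
$v(a)=0$, and the residue of $a$ is not a square.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E$ be a $\BC$-algebra without zero divisors. Two non-zero elements of
$L\otimes E$ lie in $L_0\otimes E$, where $L_0$ is the coordinate ring of an
irreducible complex variety. At some point of this variety both have non-zero
values in $E$, so their product is non-zero. Thus $L\otimes E$ has no zero
divisors. Looking at lowest terms, the same is true of the skew Laurent series
ring $(L\otimes E)((j))$. This ring contains $\mathcal H\otimes E$, hence
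$\Lambda\otimes E$.

(b) The completion of $\BC(X)$ at $v$ is $K((q))$, where $K$ is the residue field
and $q=b$. By Hensel's lemma, $a$ is a square times its residue $a_0$. So $Q$
embeds in the quaternion algebra $(a_0,q)$ over $K((q))$. This is $\mathcal H$
for $L=K(\sqrt{a_0})$.
\end{proof}

\subsection{Handlebodies}
\label{sub.handle}

The following is a variant of Amitsur's theorem that generic matrices generate a
ring without zero divisors~\cite{Amitsur}.

\begin{lemma}
\label{lem.free}
The character variety $X$ of a free group of rank $r\geq2$ is an anisotropic
family.
\end{lemma}

\begin{proof}
The variety $X$ is irreducible and contains the Schottky characters, so it is a
family. Let $L$ be the field of rational functions in $3r$ variables
$s_i,u_i,\bar u_i$. Let the involution invert $s_i$ and exchange $u_i$ with
$\bar u_i$. Send the $i$-th generator to
\[
s_i\sqrt{1+qu_i\bar u_i}+u_ij\ \in\ \mathcal H\,.
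\]
This matrix has determinant $1$. The $3r$ entries $s_i\sqrt{1+qu_i\bar u_i}$,
$qu_i$ and $\bar u_i$ are algebraically independent over $\BC$, because the
elements $s_i$, $qu_i$ and $\bar u_i$ are. We have thus written down a generic
point of $\SL^r$, whose character is the generic point of $X$. Its traces lie in
the center of $\mathcal H$. Hence $\Lambda$ embeds in $\mathcal H$, and
Lemma~\ref{lem.ram}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
Let $X$ be the character variety of the free group $\pi_1(M)$, and let $A$ be the
boundary matrix of $(M,R_-)$.

(a) Suppose that $M$ is taut. Its sutures are incompressible, since $R_\pm$ are
incompressible and have no disk components. So $A$ has full rank by
Theorem~\ref{thm.H}. By Lemma~\ref{lem.free} and Theorem~\ref{thm.det}, we have
$D_k(A)\neq0$ for all large $k$. The Schottky characters form a non-empty open
subset of $X$ in the classical topology, so $k$-tuples of them are Zariski dense
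in $X^k$. By~\eqref{eq.hp}, one of these tuples makes $M$ a homology product. The
converse is Theorem~\ref{thm.FK}.

(b) A product is a homology product for every representation. Conversely, let
$k\geq k_0$, and suppose that $M$ is a homology product for all $k$-fold tensor
products. By~\eqref{eq.hp}, $D_k(A)$ has no zero on $X^k$. By
Theorem~\ref{thm.unit}, $A$ is invertible, so $H_1(M,R_-;\BC[\pi_1(M)])=0$. The
surface $R_-$ is incompressible by Theorem~\ref{thm.FK}. Hence $M$ is a product
by Lemma~\ref{lem.product}.
\end{proof}

\subsection{Two-generator manifolds and the Whitehead link}
\label{sub.white}

Suppose that $\G$ is generated by $a$ and $b$. Its characters are given by the
coordinates $(y_1,y_2,y_3)=(\tr a,\tr b,\tr ab)$, and we put
\[
\kappa=\tr[a,b]-2=y_1^2+y_2^2+y_3^2-y_1y_2y_3-4\,.
\]
The cubic surface $\kappa=0$ is the quotient of $(\BC^*)^2$ by the inversion
$(u,w)\mapsto(u^{-1},w^{-1})$, through the map
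\[
\Phi(u,w)=\big(u+u^{-1},\ w+w^{-1},\ uw+(uw)^{-1}\big)\,.
\]

\begin{proposition}
\label{prop.twogen}
Let the family $X$ be the surface defined by an irreducible polynomial
$P(y_1,y_2,y_3)$. Suppose that the Laurent polynomial $P\circ\Phi$ has a simple
irreducible factor whose zero set $Z\subset(\BC^*)^2$ is invariant under the
inversion. Then $Q$ is ramified, and $X$ is anisotropic.
\end{proposition}

\begin{proof}
The double cover $\Phi$ is unbranched away from four points. So the restriction
of $P$ to the surface $\kappa=0$ vanishes to order one along the curve
$C=\Phi(Z)$. In other words, $dP$ and $d\kappa$ are independent at a general
point of $C$. Thus $X$ is smooth at such a point, and the order of vanishing
along $C$ is a discrete valuation $v$ of $\BC(X)$ with $v(\kappa)=1$. Its residue
field $\BC(C)$ is the fixed field of the inversion in $\BC(Z)$.

Since $Z$ is a curve, we may assume by symmetry that $w-w^{-1}$ is non-zero in
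$\BC(Z)$. The inversion changes its sign, so its square $y_2^2-4$ is not a square
in $\BC(C)$. Finally, $Q$ has the Hilbert symbol $(y_2^2-4,\kappa)$
by~\cite[\S3.6]{MR}. Lemma~\ref{lem.ram}(b) now applies.
\end{proof}

The group of the Whitehead link is generated by two meridians. By
Landes~\cite{Landes}, its canonical component is defined by
\[
P=y_3^3-y_1y_2y_3^2+(y_1^2+y_2^2-2)y_3-y_1y_2=y_3\kappa+2y_3-y_1y_2\,.
\]
Therefore
\[
P\circ\Phi=(u-u^{-1})(w-w^{-1})\,.
\]
The factor $u-1$ is simple, and its zero set is invariant under the inversion.
Hence the Whitehead link complement is anisotropic, and so are all its finite
covers. This finishes the proof of Theorem~\ref{thm.2}. For a study of the
canonical quaternion algebras of arithmetic two-bridge links, and of their
failure to extend over the canonical component, see Wan~\cite{Wan}.

\section{Dehn fillings}
\label{sec.filling}

In this last section we prove Theorem~\ref{thm.3}. The manifold $M$ has finitely
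many canonical components, which differ by sign characters. We fix $k$ so large
that~\eqref{eq.good} holds on all of them.

By Thurston's hyperbolic Dehn filling theorem, $M(s)$ is cusped for all but
finitely many $s$, and its geometric character tends to that of $M$ as $s$
becomes long. The character variety of $M$ is smooth near each lift of the
geometric representation. So for long $s$, a canonical component $X_s$ of $M(s)$
is an irreducible hypersurface in a canonical component $X$ of $M$. It is enough
to treat the $X_s$ that lie in one fixed $X$. Different slopes give different
hypersurfaces, since the geometric representation of $M(s)$ kills no slope on $T$
other than $s$. Let $c$ be the core of the filling.

\begin{lemma}
\label{lem.dense}
Let $W\subset\BC[X]$ be a finite-dimensional subspace. For all but finitely many
$s$, the function $\tr c$ is non-constant on $X_s$, and the restriction
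$W\to\BC[X_s]$ is injective.
\end{lemma}

\begin{proof}
Let $\mu,\lambda$ be a basis of $\pi_1(T)$. Embed $X$ in an affine space so that
$\psi=(\tr\mu,\tr\lambda,\tr\mu\lambda)$ is a coordinate projection. Since $T$ is
non-isolated, $\psi(X)$ has dimension two. The points where the fibers of $\psi$
have more than the generic dimension lie in a proper closed subset. So $\psi$
contracts only finitely many hypersurfaces to points.

Let $s=p\mu+q\lambda$. In $\pi_1(M(s))$ we have $\mu=c^{-q}$ and $\lambda=c^p$,
for a suitable orientation of $c$. Hence $\psi(X_s)$ lies on the irreducible
curve
\[
C_s=\big\{(\xi^q+\xi^{-q},\ \xi^p+\xi^{-p},\ \xi^{p-q}+\xi^{q-p})\mid\xi\in\BC^*\big\}\,,
\]
where $\xi$ is an eigenvalue of $c$. This curve is parametrized birationally by
$\xi+\xi^{-1}$, so its degree is at least $\max(|p|,|q|)$. For all but finitely
many $s$, the set $\psi(X_s)$ is not a point. It is then dense in $C_s$, and
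$\tr c$ is non-constant.

Suppose that a non-zero $f\in W$ vanishes on $X_s$. Then $X_s$ is a component of
the zero set of $f$ in $X$. By B\'ezout's theorem its degree is bounded in terms
of $X$ and $W$, and so is the degree of its projection $C_s$. This leaves
finitely many $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
Choose $W$ containing $1$ such that all the functions $D_k(A_{F,\pm})$ lie in
$W^{\otimes k}$, and let $s$ be as in Lemma~\ref{lem.dense}. The restriction
$W^{\otimes k}\to\BC[X_s^k]$ is injective, so~\eqref{eq.good} holds on $X_s^k$.
Let $\s$ be the tensor product at the generic point of $X_s^k$, and let
$\a\in H^1(M(s),\BZ)$ be non-zero. By Proposition~\ref{prop.faces}(a), the torsion
$\tau_\s(t)$ of $M$ has degree $2^kx_M(\a)$. Its extreme coefficients are
non-constant unless $\a$ is fibered in $M$.

The torsion $\tau^{(k)}(t)$ of $M(s)$ satisfies, up to $\pm t^j$,
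\begin{equation}
\label{eq.fill}
\tau_\s(t)=\tau^{(k)}(t)\,\det\big(1-\s(c)\,t^{\a(c)}\big)\,.
\end{equation}
The last factor is non-zero even if $\a(c)=0$. Indeed, the eigenvalues of $\s(c)$
are $\xi_1^{\pm1}\cdots\xi_k^{\pm1}$, with $\xi_1,\dots,\xi_k$ algebraically
independent. Hence
\[
\deg\tau^{(k)}(t)=2^k\big(x_M(\a)-|\a(c)|\big)\,.
\]

Take a norm-minimizing surface for $\a$ in $M$, without disk or sphere
components, that meets $T$ in $|\a(c)|$ coherently oriented curves of slope $s$.
Cap these curves off with disks. A capped component has non-zero intersection
number with $c$, so it is neither a sphere nor a disk, as $M(s)$ is hyperbolic.
Therefore $x_{M(s)}(\a)\leq x_M(\a)-|\a(c)|$. Together with~\eqref{eq.bound} for
$M(s)$, this gives $\deg\tau^{(k)}(t)=2^kx_{M(s)}(\a)$.

Finally, suppose that $\a(c)\neq0$. Then the last factor in~\eqref{eq.fill} is
monic. If $\tau^{(k)}(t)$ is monic, so is $\tau_\s(t)$, and $\a$ is fibered in
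$M$. The fibers meet $T$ in curves of slope $s$, so the fibration extends to
$M(s)$. The converse holds by~\cite{FK06}.
\end{proof}

\end{document}
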